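\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathrm h}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
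\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\title{Uniqueness of enhancements for triangulated categories of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwede's rigidity theorem says that the stable homotopy category has only one
model. We prove the same for Voevodsky's category of motives over the complex
numbers with finite coefficients. We also show that every non-real field of
characteristic zero has a purely transcendental extension over which the motivic
stable homotopy category and the category of integral motives have unique
enhancements. For rational motives we obtain uniqueness over every field of
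characteristic zero and cardinality $\aleph_\omega$. No conjecture on algebraic
cycles is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All fields in this paper have characteristic zero. An \emph{enhancement} of a
triangulated category $\mathcal T$ is a stable $\infty$-category $\cD$ together
with an exact equivalence from $\mathcal T$ to the homotopy category $\h\cD$. The
enhancement is called \emph{unique} if any two such $\cD$ are equivalent.

The fundamental uniqueness result in topology is due to Schwede.

\begin{theorem}[\cite{Schwede}]
A stable model category whose homotopy category is triangle equivalent to the
stable homotopy category is Quillen equivalent to the model category of spectra.
\end{theorem}

In algebraic geometry the corresponding story begins with Lunts and Orlov
\cite{LO}. Uniqueness is now known for derived categories of abelian categories
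and of quasi-compact quasi-separated schemes \cite{Antieau,CNS1,CNS2,CS}. The
question remains for the two categories which lie between these subjects, the
motivic stable homotopy category $\SH(k)$ and Voevodsky's category of motives
$\DM(k,R)$. We know of no published answer for any field $k$.
\emph{We give a positive answer for $\DM(\CC,\ZZ/m)$ and, over suitable large
fields, for $\SH(k)$, $\DM(k,\ZZ)$ and $\DM(k,\QQ)$.}

\medskip

The precise statements are Theorems \ref{thm:A} and \ref{thm:B}. Their
hypotheses are easier to understand once the method has been described.

Schwede's proof uses detailed knowledge of the stable stems, and nothing
comparable is available for the motives of all smooth varieties. The algebraic
proofs rely on generators without negative extensions. The natural generators of
$\DM(\CC,\ZZ/m)$ do have negative extensions, for example
$\Hom(\Sigma\one,M(\Gm))=\mu_m$. With rational coefficients, their absence
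between Tate motives is already part of the Beilinson--Soul\'e conjecture.

So we have to deal with the obstructions themselves. Let $\cC$ be the standard
enhancement and let $\Phi:\h\cC\to\h\cD$ be an exact equivalence. For a diagram
$X:S\to\cC$, the obstructions against lifting $\Phi X$ to $\cD$ lie in the
Hochschild cohomology groups
\begin{equation}\label{eq:intro}
\HH^{n+2}\bigl(S,\Hom(\Sigma^nX,X)\bigr),\qquad n\ge1 .
\end{equation}
These groups do not involve $\cD$. We will enlarge the diagram of all compact
objects until they vanish.

A Hochschild class of positive degree is zero on a diagram consisting of one
object. Hence we try to encode a whole diagram in a single object of $\cC$,
without loss of information. For an arrow $f:y\to x$ the recipe is
\begin{equation}\label{eq:recipe}
f\longmapsto\cone(w\otimes f:N\otimes y\to x),
\end{equation}
where $w:N\to\one$ is a fixed morphism. If $w$ is the identity, then
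\eqref{eq:recipe} forgets a great deal about $f$. We show that for a suitable
$w$, generic with respect to the field of definition of $f$, it is split
injective on mapping spectra in any prescribed range of degrees. Larger diagrams
are encoded using many independent morphisms $w$.

We have two sources of such morphisms. Over a purely transcendental extension we
use symbols in the variables. Over $\CC$ all symbols of positive degree vanish
modulo $m$, and we use instead $\mu_m$-torsors on very general elliptic curves.
This leads to the following two results.

\begin{theorem}[see \S\ref{sec:proofA}]\label{thm:A}
Let $k$ be an algebraically closed field of infinite transcendence degree, for
example $k=\CC$. Let $m\ge2$ and $\cC=\DM(k,\ZZ/m)$. Then $\h\cC$ has a unique
enhancement. More precisely, for every stable $\infty$-category $\cD$ and every
exact equivalence $\Phi:\h\cC\to\h\cD$, there is an equivalence $\cC\to\cD$ which
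induces $\Phi$ on the full subcategory of compact objects.

If $k$ is countable, then the category $\DM_{gm}(k,\ZZ/m)$ of geometric motives
has a unique enhancement as well, and every exact equivalence
$\h\DM_{gm}(k,\ZZ/m)\to\h\cD$ lifts to an equivalence of $\infty$-categories.
\end{theorem}

Recall that a field is \emph{non-real} if $-1$ is a sum of squares in it.

\begin{theorem}[see \S\ref{sec:proofB}]\label{thm:B}
Let $\kappa$ be an uncountable cardinal of countable cofinality, for example
$\aleph_\omega$. The conclusion of the first paragraph of Theorem \ref{thm:A}
holds in the following cases.
\begin{enumerate}
\item $\cC$ is $\SH(k)$, $\DM(k,\ZZ)$ or $\DM(k,\ZZ/m)$, and $k$ is purely
transcendental of transcendence degree $\kappa$ over a non-real field $k_0$ with
$|k_0|\le\kappa$.
\item $\cC=\DM(k,\QQ)$, and $k$ is any field of cardinality $\kappa$.
\end{enumerate}
\end{theorem}

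There are arbitrarily large such cardinals. So every non-real field has a purely
transcendental extension over which the integral motivic stable homotopy
category has a unique enhancement. In Schwede's language the theorems read as
follows.

\begin{corollary}
Let $\cC$ be as in Theorem \ref{thm:A} or \ref{thm:B}. Any two combinatorial
stable model categories whose homotopy categories are triangle equivalent to
$\h\cC$ are connected by a zigzag of Quillen equivalences.
\end{corollary}
\begin{proof}
Their underlying $\infty$-categories are both equivalent to $\cC$. This suffices
by \cite{Dugger} and \cite[\S A.3.7]{HTT}.
\end{proof}

We do not settle the question for integral or rational motives over $\CC$. The
point at which the cardinality of the field enters is explained in Remark
\ref{rem:cardinal}. Also, our equivalences are equivalences of stable
$\infty$-categories. We do not claim that they respect a given $\ZZ$-linear or
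$\ZZ/m$-linear structure on $\cD$.

\medskip

The obstruction theory behind \eqref{eq:intro} is that of Dwyer, Kan and Smith
\cite{DKS}. The device of lifting a functor by making a Hochschild class die under
restriction is used, for $A_\infty$-categories, in \cite{RVN}. That exterior
product with a class on a degenerating elliptic curve is injective goes back to
Schoen \cite{Schoen} and Gabber \cite{Gabber}, and for higher Chow groups with
finite coefficients it is due to Alexandrou and Zhou \cite{AZ}. Our Proposition
\ref{prop:tate} is a version of this at the level of motives. For other rigidity
theorems in topology see \cite{Patchkoria,Roitzheim}, and for examples of
non-uniqueness see \cite{RSV,Schlichting}.

\section{Outline}
\begin{itemize}
\item In \S\ref{sec:prelim} we list the properties of motivic categories that we
use.
\item In \S\ref{sec:obstruction} we recall the obstruction theory and show that
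Hochschild classes are detected on posets of a very special form.
\item In \S\ref{sec:functor} we prove a criterion for uniqueness of enhancements.
\item In \S\ref{sec:technical} we show that an encoding such as
\eqref{eq:recipe} kills Hochschild classes.
\item In \S\ref{sec:elliptic} and \S\ref{sec:symbols}, which are independent of
each other, we construct the encodings.
\item In \S\ref{sec:proofA} and \S\ref{sec:proofB} we prove the two theorems.
\end{itemize}

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Stable $\infty$-categories}
We use quasi-categories \cite{HTT,HA}. In a stable $\infty$-category,
$\map(x,y)$ is the mapping spectrum and $\Hom(x,y)=\pi_0\map(x,y)$. A spectrum is
\emph{$j$-connective} if its homotopy groups vanish in degrees $<j$. The compact
objects of $\cC$ form the subcategory $\cC^c$. The tensor unit is $\one$ and the
dual of $x$ is $x^\vee$.

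Posets are identified with their nerves. The \emph{dimension} of a poset is the
supremum of the $j$ for which there is a chain $q_0<\dots<q_j$.

\subsection{Motivic categories}\label{sec:motivic}
For a field $F$ we let $\cC_F$ be either $\SH(F)$ or $\DM(F,R)$, with
$R\in\{\ZZ,\QQ,\ZZ/m\}$, regarded as a presentable symmetric monoidal stable
$\infty$-category. We put $\DM_{gm}=\DM^c$. A smooth $F$-scheme $U$ of finite type
defines an object $M(U)$. Its dual $D(U)=M(U)^\vee$ is a commutative algebra. We
use the following standard facts. For the first three see
\cite{CD,RO,Voevodsky} and \cite[App.~C]{Hoyois}.

\begin{enumerate}
\item[(M1)] $\cC_F$ is compactly generated, and its compact objects are the
dualizable ones. They form the thick subcategory generated by the Tate twists of
the $M(U)$ with $U$ smooth and projective.
\item[(M2)] An extension $F\subset F'$ gives a symmetric monoidal colimit
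preserving functor $e:\cC_F\to\cC_{F'}$. By (M1) its right adjoint $p=p_{F'/F}$
preserves colimits and satisfies $p(z\otimes ey)=p(z)\otimes y$.
\item[(M3)] If $F$ is a filtered union of subfields $F_i$, then
$\cC_F^c=\colim\cC_{F_i}^c$. If a smooth $F'$-scheme $U$ is a cofiltered limit of
smooth $F$-schemes $U_i$ with affine transition maps, then
$p_{F'/F}D(U)=\colim D(U_i)$.
\item[(M4)] $\cC_F^c$ is equivalent to a quasi-category with at most $|F|$
simplices. Indeed, by (M3) it suffices to consider countable $F$. Then this is
\cite{NS} for $\SH$, and for $\DM$ it follows from the countability of higher
Chow groups.
\item[(M5)] For $U$ smooth, $\Hom(M(U),R(q)[j])=0$ if $j>2q$, and
$\Hom(M(U),\ZZ/m(1)[1])=H^1_{\text{\'et}}(U,\mu_m)$ \cite{MVW}.
\item[(M6)] (Suslin rigidity.) If $F\subset F'$ are algebraically closed, then
$\DM(F,\ZZ/m)\to\DM(F',\ZZ/m)$ is fully faithful
\cite{HaHo}, \cite[Thm.~7.20]{MVW}.
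\item[(M7)] For a smooth divisor $Z$ in a smooth $U$, the cone of
$M(U\setminus Z)\to M(U)$ in $\DM(F,R)$ is $M(Z)(1)[2]$. If $(U',Z')$ is another
such pair and $f:U'\to U$ satisfies $f^*Z=rZ'$, then the induced map on cones is
$r\cdot M(f|_{Z'})(1)[2]$ \cite[Prop.~1.19(3)]{Deglise}.
\end{enumerate}

\section{Obstruction theory}\label{sec:obstruction}
\subsection{Hochschild cohomology of simplicial sets}
Let $S$ be a simplicial set with fundamental category $\h S$. A \emph{bimodule}
on $S$ is a functor $B:(\h S)^{\mathrm{op}}\times\h S\to\mathbf{Ab}$. Writing
$\sigma_i$ for the vertices of a simplex $\sigma$, we put
\[
C^s(S,B)=\prod_{\sigma\in S_s}B(\sigma_0,\sigma_s).
\]
This is a cosimplicial abelian group. The coface $d^i$ evaluates a cochain on the
$i$-th face, and the two outer cofaces also compose with the first, respectively
the last, edge. Let $\delta=\sum(-1)^id^i$ and let $\HH^*(S,B)$ be the
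cohomology. It is also computed by the \emph{normalized} cochains, those which
vanish on degenerate simplices.

A diagram $X$ from $S$ to a stable $\infty$-category, or to its homotopy
category, gives bimodules
\[
B^n_X(a,b)=\Hom(\Sigma^nX_a,X_b).
\]

\begin{lemma}\label{lem:prism}
Let $u:S'\times\Delta^1\to S$ be a homotopy from $f$ to $g$ and let
$c\in C^s(S,B)$ be a cocycle. Then the cocycles $u\circ f^*c$ and $g^*c\circ u$
are cohomologous in $C^*(S',B(f-,g-))$.
\end{lemma}
\begin{proof}
Up to sign, their difference is the coboundary of the usual prism cochain
\[
\sigma\mapsto\sum_{i=0}^{s-1}(-1)^i(u^*c)
\bigl((\sigma_0,0),\dots,(\sigma_i,0),(\sigma_i,1),\dots,(\sigma_{s-1},1)\bigr).
\qedhere
\]
\end{proof}

\subsection{Lifting diagrams}
The next result is a form of \cite{DKS}. We recall the proof in order to identify
the obstruction groups.

\begin{proposition}\label{prop:DKS}
Let $\cD$ be a stable $\infty$-category and let $\phi:S\to\h\cD$ be a diagram. If
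$\HH^{n+2}(S,B^n_\phi)=0$ for all $n\ge1$, then $\phi$ lifts to a diagram
$S\to\cD$.
\end{proposition}
\begin{proof}
We may assume that $\cD$ is the coherent nerve of a fibrant simplicial category.
The mapping spaces are infinite loop spaces. Hence $\pi_n$ of the space of maps
from $x$ to $y$, at any base point, is $\Hom(\Sigma^nx,y)$, compatibly with
composition.

A lift exists on the $2$-skeleton. Suppose that we have one on the
$(s-1)$-skeleton, where $s=n+2\ge3$. Every $s$-simplex $\sigma$ gives a map from
the boundary of the cube $\mathfrak C[\Delta^s](0,s)=I^{s-1}$ to the space of
maps from $\phi\sigma_0$ to $\phi\sigma_s$. Its class
$o(\sigma)\in B^n_\phi(\sigma_0,\sigma_s)$ is the obstruction against extending
over $\sigma$. It vanishes if $\sigma$ is degenerate.

Consider the cube $I^s$ of an $(s+1)$-simplex, with coordinates $t_1,\dots,t_s$.
The facets $t_i=0$ belong to the inner faces. The facets $t_1=1$ and $t_s=1$
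belong to the outer faces, composed with the first and the last edge. The other
facets are products of cubes of simplices of dimension $<s$, so the map is
already defined on them. Thus the homotopy addition theorem gives $\delta o=0$.

The same description of the facets of $I^{s-1}$ shows that changing the lift on
the $(s-1)$-simplices by a normalized cochain $b$ changes $o$ by $\pm\delta b$.
So after such a change we can extend over the $s$-skeleton. The lift on each
simplex is changed at most once, so the process converges.
\end{proof}

\subsection{Reduction to products of stars}\label{sec:stars}
For a set $V$, the \emph{star} $V^\triangleleft$ is the poset $V\sqcup\{o\}$ in
which the only strict relations are $o<v$ for $v\in V$. A finite product of stars
has a least element and binary meets.

Fix $S$ and $s\ge1$. Let $K$ be the set of pairs $(A,\sigma)$, where
$\emptyset\ne A\subset[s]=\{0,\dots,s\}$ and $\sigma:\Delta^A\to S$. We order $K$
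by restriction to faces. It has dimension $\le s$. There is a last vertex map
\[
\ell:K\to S,
\]
which sends a chain $(A_0,\sigma^0)\le\dots\le(A_j,\sigma^j)$ to the pullback of
$\sigma^j$ along $i\mapsto\max A_i$. Let $V_A$ be the set of maps $\Delta^A\to S$
and put
\begin{equation}\label{eq:Q}
Q=\prod_{\emptyset\ne A\subset[s]}V_A^\triangleleft .
\end{equation}
We regard $K$ as a full subposet of $Q$: the $A'$-coordinate of $(A,\sigma)$ is
$\sigma|_{A'}$ if $A'\subset A$, and $o$ otherwise.

\begin{lemma}\label{lem:subdivision}
The map $\ell^*:\HH^s(S,B)\to\HH^s(K,\ell^*B)$ is injective for every $B$.
\end{lemma}
\begin{proof}
Let $(A,\sigma)\in K$ with $|A|=j+1$. An ordering $\pi=(a_0,\dots,a_j)$ of $A$
gives a chain $[\pi]$ in $K$, formed by the restrictions of $\sigma$ to
$\{a_0\}\subset\{a_0,a_1\}\subset\dots\subset A$. For $b\in C^j(K,\ell^*B)$ put
\[
(\Sd b)(A,\sigma)=\sum_\pi\sgn(\pi)\,b([\pi])\circ\sigma(\min A\to a_0).
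\]
Now let $b$ have degree $s-1$ and define $b_i\in C^{s-1}(S,B)$ by
$b_i=(\Sd b)([s]\setminus\{i\},-)$. In $(\Sd\delta b)([s],\sigma)$, the terms
which omit the $i$-th member of a chain, for $i<s$, cancel in pairs under the
exchange of $a_i$ and $a_{i+1}$. Grouping the remaining terms according to $a_s$
gives
\[
(\Sd\delta b)([s],-)=\sum_{i=0}^s(-1)^id^ib_i .
\]

Let $c$ be a normalized cocycle with $\ell^*c=\delta b$. The simplex $\ell[\pi]$
is degenerate unless $\pi$ is the increasing ordering. Hence
$c=(\Sd\ell^*c)([s],-)=\sum(-1)^id^ib_i$. So the cocycle $c-\delta b_0$ lies in
the subcomplex $\sum_{i\ge1}\operatorname{im}d^i$ of $C^*(S,B)$. This subcomplex
is acyclic by the normalization theorem for cosimplicial abelian groups.
Therefore $c$ is a coboundary.
\end{proof}

\section{Construction of an equivalence}\label{sec:functor}
Let $\cC$ be a compactly generated stable $\infty$-category. Proposition
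\ref{prop:DKS} does not say that a lift of an exact functor is exact. For this we
use the following condition.
\begin{itemize}
\item[(E)] For every non-zero endomorphism $\theta$ of a compact object $x$ there
is a morphism $w:y\to x$ in $\h\cC^c$ such that $\theta w\ne wbw$ for all
$b:x\to y$.
\end{itemize}

\begin{lemma}\label{lem:exact}
Assume \textup{(E)}. Let $\cD$ be stable and let $\Phi:\h\cC^c\to\h\cD$ be exact
and fully faithful. Then every functor $G:\cC^c\to\cD$ with $\h G=\Phi$ is exact
and fully faithful.
\end{lemma}
\begin{proof}
The functor $G$ preserves zero objects. By \cite[Cor.~1.4.2.14]{HA} it is exact
if the canonical maps $\lambda_x:\Sigma Gx\to G\Sigma x$ are equivalences. Let
$\xi_x:\Phi\Sigma x\to\Sigma\Phi x$ be the isomorphism which is part of the exact
functor $\Phi$. Define $\theta:x\to x$ by
$\Sigma\Phi(\theta)=\xi_x\lambda_x-1$. We show that $\theta=0$.

Let $w:y\to x$ be any morphism in $\cC^c$. Complete it to a cofibre sequence
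\[
x\xrightarrow{f}z\xrightarrow{g}\Sigma y\xrightarrow{h}\Sigma x,
\qquad h=-\Sigma w,
\]
and complete $Gf$ to a cofibre sequence
$Gx\to Gz\xrightarrow{g'}z'\xrightarrow{h'}\Sigma Gx$. Applying $G$ to the two
pushout squares which define the first sequence, we get
$\phi_1:z'\to G\Sigma y$ with
\[
\phi_1g'=\Phi g,\qquad \Phi h\circ\phi_1=\lambda_xh'.
\]
Put $H=\xi_x\circ\Phi h$. As $\Phi$ is exact, there is also an isomorphism
$\phi_2:z'\to G\Sigma y$ with $\phi_2g'=\Phi g$ and $H\phi_2=h'$. Since
$(\phi_1-\phi_2)g'=0$, we have $\phi_1-\phi_2=ah'$ for some $a$. Therefore
\[
(\xi_x\lambda_x-1)h'=H(\phi_1-\phi_2)=Hah'.
\]
Substituting $h'=H\phi_2$ and cancelling $\phi_2$ gives
$\Sigma\Phi(\theta)H=HaH$. Now $H=-\Sigma\Phi(w)\circ\xi_y$ and $\Sigma\Phi$ is
fully faithful. It follows that $\theta w=wbw$ for some $b$.

This holds for every $w$, so $\theta=0$ by (E). Thus $G$ is exact. An exact
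functor which is fully faithful on homotopy categories is fully faithful.
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume \textup{(E)} and let $\cA$ be $\cC$ or $\cC^c$. Suppose that there is a
class of small diagrams $X:S\to\cA$, called \emph{admissible}, with the following
properties.
\begin{enumerate}
\item There is an equivalence $M\to\cC^c$ such that $M$ is the union of
simplicial subsets $M_0\subset M_1\subset\cdots$ with every $M_i\to\cA$
admissible.
\item A diagram obtained by gluing two admissible diagrams along a common
subdiagram is admissible.
\item For every admissible $X:S\to\cA$ and all $s,n\ge1$, there is an admissible
extension $X':S'\to\cA$, with $S\subset S'$, such that
$\HH^s(S',B^n_{X'})\to\HH^s(S,B^n_X)$ is zero.
\end{enumerate}
Then for every stable $\cD$ and every exact equivalence $\Phi:\h\cA\to\h\cD$,
there is an equivalence $\cA\to\cD$ which induces $\Phi$ on $\h\cC^c$.
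\end{proposition}
\begin{proof}
Choose a sequence $(s_i,n_i)$ in which every pair of positive integers occurs
infinitely often. Put $S_0=M_0$. Given an admissible diagram on
$S_i\supset M_i$, let $S_i'$ be as in (3) for $(s_i,n_i)$ and put
$S_{i+1}=S_i'\sqcup_{M_i}M_{i+1}$. Let $X:S_\infty\to\cA$ be the union.

For $s,n\ge1$ the tower $\HH^s(S_i,B^n_X)$ is pro-zero. The restriction maps on
cochains are surjective, so there are exact sequences
\[
0\to{\lim_i}^1\HH^{s-1}(S_i,B^n_X)\to\HH^s(S_\infty,B^n_X)\to
\lim_i\HH^s(S_i,B^n_X)\to0 .
\]
Hence $\HH^s(S_\infty,B^n_X)=0$ for $s\ge2$ and $n\ge1$. We have
$B^n_{\Phi X}\cong B^n_X$, so $\Phi X$ lifts to $\cD$ by Proposition
\ref{prop:DKS}. Restricting to $M$ gives a lift $G:\cC^c\to\cD$ of $\Phi$. It is
exact and fully faithful by Lemma \ref{lem:exact}. This settles the case
$\cA=\cC^c$.

Let $\cA=\cC$. Existence of coproducts, compactness of objects and compact
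generation are detected in the homotopy category \cite[\S1.4.4]{HA}. So $\cD$ is
compactly generated and $G$ is an equivalence $\cC^c\to\cD^c$. The required
equivalence is $\Ind(G)$.
\end{proof}

\section{The main technical result}\label{sec:technical}
\subsection{Split functors}
\begin{definition}
An exact functor $T:\cA\to\cB$ between stable $\infty$-categories is
\emph{$n$-split} on a full subcategory $\cA_0$ if the natural transformation
\[
\tau_{\le n}\map(x,y)\to\tau_{\le n}\map(Tx,Ty)
\]
has a left inverse in $\Fun(\cA_0^{\mathrm{op}}\times\cA_0,\Sp)$. It is
\emph{split} if it is $n$-split on $\cA$ for all $n$.
\end{definition}

For example, a left adjoint whose unit has a left inverse is split. An $n$-split
functor is $n'$-split for $n'\le n$. If $T$ is $n$-split on $\cA_0$ and $T'$ is
$n$-split on the image of $\cA_0$, then $T'T$ is $n$-split on $\cA_0$.

\begin{lemma}\label{lem:ends}
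Let $Q$ be a poset of dimension $\le r$.
\begin{enumerate}
\item If $E:Q^{\mathrm{op}}\times Q\to\Sp$ has $j$-connective values, then its
end is $(j-r)$-connective.
\item If $T$ is $(n+r)$-split on $\cA_0$, then $\Fun(Q,T)$ is $n$-split on
$\Fun(Q,\cA_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The end has a finite filtration with quotients
$\Sigma^{-i}\prod_{q_0<\dots<q_i}E(q_0,q_i)$, for $0\le i\le r$. This gives (1).
The mapping spectrum between two diagrams is the end of the mapping spectra
between their values. So (1) gives a natural equivalence
\[
\tau_{\le n}\map(X,Y)\simeq
\tau_{\le n}\int_{q\in Q}\tau_{\le n+r}\map(X_q,Y_q),
\]
and (2) follows.
\end{proof}

\subsection{Totalization}\label{sec:tot}
Let $\cC=\cC_k$ be as in \S\ref{sec:motivic} and let $P=V^\triangleleft$. For
$L:P^{\mathrm{op}}\to\cC$ and $Y:P\to\cC$, the coend $L\otimes_PY$ is the pushout
of
\begin{equation}\label{eq:coend}
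L_o\otimes Y_o\longleftarrow\bigoplus_{v\in V}L_v\otimes Y_o
\longrightarrow\bigoplus_{v\in V}L_v\otimes Y_v .
\end{equation}
A family $w=(w_v:N_v\to\one)_{v\in V}$, with $N_v$ compact, is such a diagram $L$
with $L_o=\one$. We call
\[
T_w=L\otimes_P-:\Fun(P,\cC)\to\cC
\]
the associated \emph{totalization}. For $|V|=1$ it is \eqref{eq:recipe}, applied
to the map from the fibre of $Y_o\to Y_v$ to $Y_o$. We have
$T_w\circ\const\simeq\mathrm{id}$, and the formation of $T_w$ commutes with base
change. The right adjoint of $T_w$ sends $Z$ to the diagram
$(Z\to N_v^\vee\otimes Z)_v$.

Let $Q=P_1\times\dots\times P_r$ be a product of stars, with a family $w^j$ for
each factor. Applying $T_{w^1},\dots,T_{w^r}$ in the successive variables gives a
functor $T:\Fun(Q,\cC)\to\cC$ with $T\circ\const\simeq\mathrm{id}$. We call this
a totalization too.

\begin{lemma}\label{lem:E}
Let $F\subset k$ and let $\theta\ne0$ be an endomorphism of $x\in\cC_F^c$. Let
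$|V|=1$ and let $w:N\to\one$ be a morphism in $\cC^c$. Suppose that
$T_we:\Fun(P,\cC_F)\to\cC$ is $0$-split on the two objects $\const x$ and
$Y=(0\to x)$. Then $w\otimes ex$ has the property required in \textup{(E)} for
$e\theta$.
\end{lemma}
\begin{proof}
Let $\iota:Y\to\const x$ be the obvious map, so that $w':=w\otimes ex$ is
$T_we(\iota)$. Let $\rho$ be the natural left inverse of $T_we$ on Hom groups. If
$e\theta\circ w'=w'bw'$, then applying $\rho$ gives
$\const(\theta)\iota=\iota\rho(b)\iota$. But
$\rho(b)\in\Hom(\const x,Y)=\Hom(x,Y_o)=0$. Hence $\theta=0$, a contradiction.
\end{proof}

\subsection{Killing Hochschild classes}\label{sec:killing}
Let $Q$ be a finite product of stars. Let $W$ be the poset obtained from
$Q\times\{0<1\}$ by adding an element $\infty$ which lies above the elements
$(q,0)$ and is incomparable with the elements $(q,1)$. For a diagram $Z:Q\to\cA$
in a stable $\infty$-category, define $Z^\sharp:W\to\Fun(Q,\cA)$ by
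\[
Z^\sharp(q,0)=Z(q\wedge-),\qquad Z^\sharp(q,1)=\const Z_q,\qquad
Z^\sharp(\infty)=Z .
\]
This is a coherent diagram, since it is the composite of $Z$ with an order
preserving map $W\times Q\to Q$. Let $i_0,i_1:Q\to W$ be the two inclusions.

\begin{lemma}\label{lem:W}
For $B=B^n_{Z^\sharp}$ and $s\ge1$, the map
$i_1^*:\HH^s(W,B)\to\HH^s(Q,i_1^*B)$ is zero.
\end{lemma}
\begin{proof}
Let $i_\infty:Q\to W$ be the constant map with value $\infty$. There are natural
transformations $u:i_0\to i_\infty$ and $v:i_0\to i_1$. The map $q\wedge-$ is
right adjoint to the inclusion $Q_{\le q}\subset Q$. Hence $Z^\sharp(q,0)$ is the
left Kan extension of $Z|_{Q_{\le q}}$. This has two consequences for $q\le q'$.

First, composition with $u$ is an isomorphism
$B(i_0q,i_0q')\to B(i_0q,\infty)$, because $Z^\sharp(q',0)\to Z$ is an
equivalence on $Q_{\le q}$. Second, composition with $v$ is an isomorphism
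$B(i_1q,i_1q')\to B(i_0q,i_1q')$. Indeed both groups are
$\Hom(\Sigma^nZ_q,Z_{q'})$, because $Q$ is weakly contractible and $q$ is final
in $Q_{\le q}$.

Cochains on $Q$ only involve pairs $q\le q'$, so both maps induce isomorphisms of
cochain complexes. Let $c\in\HH^s(W,B)$. Then $i_\infty^*c=0$, since $i_\infty$
factors through a point. Lemma \ref{lem:prism} for $u$ and the first isomorphism
give $i_0^*c=0$. Lemma \ref{lem:prism} for $v$ and the second isomorphism then
give $i_1^*c=0$.
\end{proof}

Now let $X:S\to\cC$ be a diagram and let $s\ge1$. Take $\ell:K\to S$ and
$K\subset Q$ as in \S\ref{sec:stars}. Let $\bar X:Q\to\cC$ be the left Kan
extension of $X\ell$, and embed $K$ in $W$ through $i_1$. For a totalization $T$
on $Q$, the diagram $T\bar X^\sharp:W\to\cC$ restricts on $K$ to
$T\const(X\ell)\simeq X\ell$. Since $K\to W$ is a monomorphism, we may replace
$T\bar X^\sharp$ by an equivalent diagram for which this is an equality. We
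obtain an extension of $X$,
\begin{equation}\label{eq:extension}
X_T:S_T=S\sqcup_KW\longrightarrow\cC .
\end{equation}

\begin{proposition}\label{prop:main}
Let $F\subset k$ and suppose that $X\simeq eX_0$ for a diagram $X_0:S\to\cC_F$.
Suppose that $Te:\Fun(Q,\cC_F)\to\cC$ is $n$-split on the values of
$\bar X_0^\sharp$. Let $c\in C^s(S_T,B^n_{X_T})$ be a cocycle whose values on the
simplices of $S$ lie in the image of $e:B^n_{X_0}\to B^n_X$. Then $c|_S$ is a
coboundary.
\end{proposition}
\begin{proof}
Put $Y=\bar X_0^\sharp$. Since $e$ preserves colimits, the restriction of $X_T$
to $W$ is equivalent to $TeY$. By hypothesis the map of bimodules
$Te:B^n_Y\to B^n_{TeY}$ has a left inverse $\rho$. Lemma \ref{lem:W}, applied to
the cocycle $\rho(c|_W)$, shows that $\rho(\ell^*c)$ is a coboundary on $K$.

On constant diagrams $Te$ is $e$. So the values of $\ell^*c$ lie in the image of
$Te$, and $\ell^*c=Te(\rho(\ell^*c))$ is a coboundary. We conclude by Lemma
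\ref{lem:subdivision}.
\end{proof}

\section{Some properties of degenerating elliptic curves}\label{sec:elliptic}
In this section $k$ is algebraically closed and $\cC=\DM(k,\ZZ/m)$. All subfields
$F\subset k$ which occur as subscripts are algebraically closed. By (M6) we
regard $\cC_F$ as a full subcategory of $\cC$, closed under colimits and tensor
products. We write $p_F=p_{k/F}$.

\subsection{Weights}
We need a small part of Bondarko's theory of weights \cite{Bondarko}. Call an
object \emph{pure} if it has the form $M(U)(q)[2q]$ with $U$ smooth, projective
and connected and $q\in\ZZ$. Pure objects are compact, and they are closed under
tensor products and duals. Let $\cC^{[a,b]}$ be the closure under coproducts,
extensions and retracts of the objects $\Sigma^jx$, with $x$ pure and
$a\le j\le b$. A diagram is \emph{bounded} if all its values lie in one
$\cC^{[a,b]}$.

\begin{lemma}\label{lem:weights}
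\begin{enumerate}
\item If $x\in\cC^{[a,b]}$ and $y\in\cC^{[a',b']}$, then $\map(x,y)$ is
$(a'-b)$-connective and $x\otimes y\in\cC^{[a+a',b+b']}$.
\item Every compact object lies in some $\cC^{[a,b]}$.
\item A colimit of objects of $\cC^{[a,b]}$ over a poset of dimension $\le r$
lies in $\cC^{[a,b+r]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For shifts of pure objects, (1) follows from duality and (M5). The general case
follows by closing up first in $y$, using compactness of pure objects, and then
in $x$. The union of the $\cC^{[a,b]}$ is thick, so (2) follows from (M1). For
(3) use the skeletal filtration of the poset.
\end{proof}

\subsection{A generic torsor}
Say that a morphism $w:N\to\one$ in $\cC^c$ is \emph{generic over $F$} if
\[
p_F(w^\vee):\one\to p_F(N^\vee)
\]
is a split monomorphism. By the projection formula,
$p_F(Z)\to p_F(N^\vee\otimes Z)$ then has a left inverse which is natural in
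$Z\in\cC_F$.

\begin{proposition}\label{prop:tate}
For every transcendental $t\in k$ there is a morphism $w(t):N(t)\to\one$ in
$\cC_{\overline{\QQ(t)}}$, with $\Sigma^{-1}N(t)$ pure, which is generic over
every $F$ not containing $t$.
\end{proposition}
\begin{proof}
Over $\mathbb A^1_{\overline\QQ}\setminus\{-1/432\}$, with coordinate $\tau$, let
$\cG$ be the smooth locus of the family of projective cubics $y^2+xy=x^3+\tau$.
It is a smooth quasi-projective commutative group scheme. Its fibre at $0$ is
$\Gm$, and its other fibres are elliptic curves.

Since $\cG[m]$ is \'etale, the subgroup $\mu_m\subset\Gm$ extends to a constant
subgroup of $\cG$ over a connected affine \'etale neighbourhood $(C,c)$ of $0$.
We may assume that $c$ is the only point over $0$. Put $\cE=\cG_C/\mu_m$. This is
smooth over $C$, and the torsor $\cG_C\to\cE$ defines a class
\[
\omega\in H^1_{\text{\'et}}(\cE,\mu_m)=\Hom(\one,D(\cE)(1)[1]).
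\]
On $\cE_c\cong\Gm$ it restricts to a generator of
$H^1_{\text{\'et}}(\Gm,\mu_m)$.

Choose a $k$-point of $C$ over $t$ and let $E$ be the fibre of $\cE$ there. It is
an elliptic curve defined over $\overline{\QQ(t)}$. Put $N(t)=M(E)(-1)[-1]$ and
let $w(t)$ be given by $\omega|_E$.

Let $t\notin F$ and let $F'$ be the algebraic closure of $F(t)$ in $k$. By (M6)
we may compute $p_FD(E)$ over $F'$. The chosen point embeds $F(C)$ in $F'$.
Extend the valuation of $F(C)$ at $c$ to $F'$. Consider the smooth connected
affine curves $C'\to C_F$ with function field in $F'$, on which the valuation has
a centre $c'$, and such that $c'$ is the only point over $c$. They form a
cofiltered system, and the limit of the $C'\setminus c'$ is $\Spec F'$. By (M3),
\[
p_FD(E)=\colim D(\cE_{C'\setminus c'}).
\]
By (M7) we have cofibre sequences in $\cC_F$
\[
D(\Gm)(-1)[-2]\to D(\cE_{C'})\to D(\cE_{C'\setminus c'}),
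\]
and the transition maps on the first term are multiplications by ramification
indices. Every $C'$ is dominated by a curve of the system whose ramification
index over $c'$ is divisible by $m$. So the colimit of the first terms is zero,
and $p_FD(E)=\colim D(\cE_{C'})$.

Restriction to the fibres over the points $c'$ now gives a map
$p_FD(E)\to D(\Gm)$. The composite
\[
\one\xrightarrow{p_F(w(t)^\vee)}p_FD(E)(1)[1]\to D(\Gm)(1)[1]
=\one(1)[1]\oplus\one
\]
is $\omega|_{\cE_c}$. Its second component is a unit of $\ZZ/m$. Hence
$p_F(w(t)^\vee)$ is a split monomorphism.
\end{proof}

\begin{corollary}\label{cor:tate}
If $t_1,\dots,t_d$ are algebraically independent over $F$, then
$w(t_1)\otimes\dots\otimes w(t_d)$ is generic over $F$.
\end{corollary}
\begin{proof}
Let $F'$ be the algebraic closure of $F(t_1,\dots,t_{d-1})$ and let
$N=N(t_1)\otimes\dots\otimes N(t_{d-1})\in\cC_{F'}$. By the proposition,
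$N^\vee\to p_{F'}(N^\vee\otimes N(t_d)^\vee)$ is a split monomorphism. Apply
$p_F$ and use induction.
\end{proof}

\subsection{The totalization is split in a range}
\begin{proposition}\label{prop:starA}
Let $V$ be a set, let $a,n\ge0$ and let $d\ge n+2a+3$. Let $t_{v,i}\in k$, for
$v\in V$ and $1\le i\le d$, be algebraically independent over $F$. Put
$w_v=\bigotimes_iw(t_{v,i}):N_v\to\one$. Then
$T_w:\Fun(V^\triangleleft,\cC_F)\to\cC$ is $n$-split on the diagrams with values
in $\cC^{[-a,a]}$.
\end{proposition}
\begin{proof}
Write $T=T_w$ and $p=p_F$. The right adjoint of $T$ is
$G(Z)=(pZ\to p(N_v^\vee\otimes Z))_v$. Let $F_v$ be the algebraic closure of the
field generated over $F$ by the $t_{u,i}$ with $u\ne v$. Then $w_v$ is generic
over $F_v$ by Corollary \ref{cor:tate}.

Let $T_v$ be the totalization for the family in which $w_v$ is replaced by the
identity of $\one$. The morphism $w_v$ induces a natural map $TY\to T_vY$, and
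$T_vY$ lies in $\cC_{F_v}$. So $p(T_vY)\to p(N_v^\vee\otimes T_vY)$ has a left
inverse $\rho_v$, natural in $Y$. Define a diagram $Y'$ on $V^\triangleleft$ by
$Y'_o=p(TY)$ and $Y'_v=p(T_vY)$, with structure maps
\[
p(TY)\to p(N_v^\vee\otimes TY)\to p(N_v^\vee\otimes T_vY)
\xrightarrow{\rho_v}p(T_vY).
\]
The nerve of a star is a wedge of edges, so there is no further coherence to
specify. By construction there is a map $GTY\to Y'$, natural in $Y$.

Consider its composite $Y\to Y'$ with the unit. At $o$ it is obtained by applying
$p$ to the canonical map $Y_o\to TY$. At $v$ it is obtained by applying $p$ to
the canonical map $Y_v\to T_vY$. Indeed, the composite
$N_v\otimes Y_v\to TY\to T_vY$ is the tensor product of that map with $w_v$, and
$\rho_v$ is left inverse to multiplication by $w_v$.

By \eqref{eq:coend}, the cones of $Y_o\to TY$ and $Y_v\to T_vY$ are
\[
\bigoplus_{u\in V}N_u\otimes\cone(Y_o\to Y_u)\qquad\text{and}\qquad
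\bigoplus_{u\ne v}N_u\otimes\cone(Y_o\to Y_u).
\]
Let $X$ and $Y$ have values in $\cC^{[-a,a]}$. Then these cones lie in
$\cC^{[d-a,d+a+1]}$. By Lemmas \ref{lem:weights}(1) and \ref{lem:ends}(1), the
cone of the composite
\[
\map(X,Y)\to\map(TX,TY)=\map(X,GTY)\to\map(X,Y')
\]
is $(d-2a-1)$-connective, hence $(n+2)$-connective. So the composite is a natural
equivalence after applying $\tau_{\le n}$. This gives the left inverse.
\end{proof}

\section{Some properties of symbols}\label{sec:symbols}
In this section $\cC_F$ is any of the categories in \S\ref{sec:motivic}.

\subsection{The residue pairing}
Let $\Lambda_0=D(\Gm)$ and let $\epsilon:\Lambda_0\to\one$ be the algebra map
given by the point $1$. Let $\partial:\Lambda_0\to N$ be the cone of the unit.
Then $\Lambda_0\simeq\one\oplus N$, and $N$ is invertible. In $\SH$ it is
$\Gm^{\wedge-1}$, and in $\DM$ it is $R(-1)[-1]$. The pairing
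\[
\Lambda_0\otimes\Lambda_0\to\Lambda_0\xrightarrow{\partial}N
\]
is zero on $\one\otimes\one$, and it is the identity on $\one\otimes N$ and on
$N\otimes\one$. Hence it is perfect: it induces an equivalence of
$\Lambda_0$-modules
\begin{equation}\label{eq:frobenius}
\Lambda_0\simeq\underline{\Hom}(\Lambda_0,N).
\end{equation}
In particular there is a morphism $\sigma:N\to\Lambda_0$, which we choose over
$\QQ$, such that
\begin{equation}\label{eq:sigma}
\bigl(N\otimes\Lambda_0\xrightarrow{\sigma\cdot}\Lambda_0
\xrightarrow{\partial}N\bigr)\simeq N\otimes\epsilon .
\end{equation}
Evaluating $\sigma$ at a point $t\in F^\times$ gives a morphism
$\sigma(t):N\to\one$ in $\cC_F$.

\begin{lemma}\label{lem:nilpotent}
If $F$ is non-real, or if $\cC_F=\DM(F,\QQ)$, then
$(\epsilon\sigma)^{\otimes d}=0$ in $\cC_F$ for some $d\ge1$.
\end{lemma}
\begin{proof}
The graded ring $\bigoplus_{d\ge0}\Hom(N^{\otimes d},\one)$ is
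$K^M_*(F)\otimes R$ for $\DM(F,R)$ \cite[Thm.~5.1]{MVW}. For $\SH(F)$ it is the
non-negative part of $K_*^{MW}(F)$ \cite{Morel}, which embeds in the product of
$K^M_*(F)$ and the graded ring of powers of the fundamental ideal $I(F)$ of the
Witt ring \cite{GSZ,MorelI}. If $F$ is non-real, then all elements of $K^M_1(F)$
are nilpotent \cite[Thm.~1.4]{Milnor}, and so are all elements of $I(F)$
\cite[\S III.3]{MH}. In $K^M_*(F)\otimes\QQ$ every element of degree one has
square zero.
\end{proof}

\subsection{Purely transcendental extensions}
Let $F'=F(t_i\mid i\in I)$ be purely transcendental over $F$. Put
$\Lambda=\bigotimes_{i\in I}\Lambda_0$, the filtered colimit of the finite tensor
products. The point $(t_i)$ gives an algebra map $e\Lambda\to\one$ in $\cC_{F'}$,
or equivalently an algebra map $\Lambda\to p(\one)$ in $\cC_F$.

\begin{lemma}\label{lem:transcendental}
\begin{enumerate}
\item The functor $\Mod_\Lambda(\cC_F)\to\cC_{F'}$ given by
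$Z\mapsto eZ\otimes_{e\Lambda}\one$ is split.
\item The functor $e:\cC_F\to\cC_{F'}$ is split. For $\DM(-,\QQ)$ this holds for
every field extension.
\end{enumerate}
\end{lemma}
\begin{proof}
We use that a transfinite composite of split monomorphisms is a split
monomorphism. To see this, extend a left inverse one step at a time, and pass to
the colimit at limit ordinals.

The unit of the adjunction in (1) is $Z\to Z\otimes_\Lambda p(\one)$. This holds
for free modules by the projection formula, and in general because both sides
preserve colimits. So we need a $\Lambda$-linear left inverse of
$\Lambda\to p(\one)$.

First let $|I|=1$. Then $p(\one)=\colim D(U)$, where $U$ runs over the dense open
subsets of $\Gm$. By Zariski excision the cone of $D(U\cup\{0\})\to D(U)$ does
not depend on $U$, and for $U=\Gm$ it is $N$. Hence $\partial$ extends to a map
$p(\one)\to N$. Its adjoint is a $\Lambda_0$-linear map
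$p(\one)\to\underline{\Hom}(\Lambda_0,N)$, which restricts to the equivalence
\eqref{eq:frobenius} on $\Lambda_0$. This gives the left inverse.

In general, well-order $I$. Put $F_\beta=F(t_i\mid i<\beta)$ and
\[
A_\beta=p_{F_\beta/F}(\one)\otimes\bigotimes_{i\ge\beta}\Lambda_0 .
\]
This is the colimit of the $D(U)$ over the smooth affine $F$-schemes $U$
approximating $\Spec F_\beta[t_i^{\pm1}\mid i\ge\beta]$. Thus the $A_\beta$ form
a continuous chain of algebras from $\Lambda$ to $p(\one)$. The map
$A_\beta\to A_{\beta+1}$ is obtained from the case of one variable over
$F_\beta$, by applying the lax monoidal functor $p_{F_\beta/F}$ and tensoring
with the remaining factors. So it has an $A_\beta$-linear left inverse, which is
in particular $\Lambda$-linear. This proves (1).

The unit of $\Lambda$ has a left inverse, so $\one\to p(\one)$ has one too. This
gives the first claim in (2). For the second it remains to treat algebraic
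extensions. These are transfinite composites of finite ones. For a finite
extension, the transfer divided by the degree is a left inverse of
$\one\to p(\one)$.
\end{proof}

\subsection{The totalization is split}
\begin{proposition}\label{prop:starB}
Suppose that $(\epsilon\sigma)^{\otimes d}=0$ in $\cC_F$. Let $V$ be a set and
let $F'=F(t_{v,i}\mid v\in V,\ 1\le i\le d)$ be purely transcendental. Put
$w_v=\bigotimes_i\sigma(t_{v,i}):N^{\otimes d}\to\one$. Then
$T_we:\Fun(V^\triangleleft,\cC_F)\to\cC_{F'}$ is split.
\end{proposition}
\begin{proof}
Put $P=V^\triangleleft$ and $N_1=N^{\otimes d}$. For $v\in V$ let $\Lambda_v$ be
a copy of $\Lambda_0^{\otimes d}$, and put $\Lambda=\bigotimes_v\Lambda_v$. The
$d$-th tensor powers of $\sigma$, $\epsilon$ and $\partial$ give
\[
\sigma_v:N_1\to\Lambda_v,\qquad\epsilon_v:\Lambda_v\to\one,\qquad
\partial_v:N_1^{-1}\otimes\Lambda_v\to\one .
\]
We also write $\sigma_v$ for the multiplication maps $N_1\otimes Z\to Z$ and
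$Z\to N_1^{-1}\otimes Z$ on a $\Lambda_v$-module $Z$. By \eqref{eq:sigma} and the
hypothesis we can fix homotopies
\begin{equation}\label{eq:two}
\partial_v\sigma_v\simeq\epsilon_v:\Lambda_v\to\one,\qquad
\epsilon_v\sigma_v\simeq0:N_1\otimes\Lambda_v\to\one .
\end{equation}

Let $L$ be the $P^{\mathrm{op}}$-diagram of $\Lambda$-modules
$(\sigma_v:N_1\otimes\Lambda\to\Lambda)_v$. Then $T_we$ is the composite of
\[
L\otimes_P-:\Fun(P,\cC_F)\to\Mod_\Lambda(\cC_F)
\]
with the split functor of Lemma \ref{lem:transcendental}(1). The right adjoint of
$L\otimes_P-$ is $G(Z)=(\sigma_v:Z\to N_1^{-1}\otimes Z)_v$. It suffices to find
a natural map $G(L\otimes_PY)\to Y$ whose composite with the unit is an
equivalence.

For $q\in P$ let $h_q:P^{\mathrm{op}}\to\cC_F$ be the representable diagram, so
that $h_q\otimes_PY=Y_q$. It has value $\one$ at the elements $\le q$ and value
$0$ elsewhere. We also have
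\[
G(L\otimes_PY)_o=L\otimes_PY,\qquad
G(L\otimes_PY)_v=(N_1^{-1}\otimes L)\otimes_PY .
\]
We will construct a map $\alpha$ and, for every $v$, a commutative right-hand
square in the following diagram in $\Fun(P^{\mathrm{op}},\cC_F)$. The left-hand
squares are those which induce the unit.
\begin{equation}\label{eq:squares}
\begin{array}{ccccc}
h_o&\longrightarrow&L&\xrightarrow{\ \alpha\ }&h_o\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle\sigma_v}&&\big\downarrow\\[2pt]
h_v&\longrightarrow&N_1^{-1}\otimes L&\xrightarrow{\ \alpha_v\ }&h_v
\end{array}
\end{equation}

A map $L\to h_o$ consists of a map $L_o\to\one$ and null-homotopies of its
composites with all the $L_u\to L_o$. For $\alpha$ we take
$\bigotimes_u\epsilon_u$. As null-homotopy at $u$ we take the one in
\eqref{eq:two} on the factor $\Lambda_u$, tensored with the augmentations of the
other factors.

Since $h_v(v)\to h_v(o)$ is an equivalence, giving a map into $h_v$ is the same
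as giving its restriction to $P\setminus\{v\}$. On that subposet $h_v$ and $h_o$
agree. Moreover, there we have
\[
L=\Lambda_v\otimes L^v,\qquad\alpha=\epsilon_v\otimes\alpha^v,
\]
where $L^v$ and $\alpha^v$ are defined like $L$ and $\alpha$, for the set
$V\setminus\{v\}$. The vertical map $\sigma_v$ acts on the factor $\Lambda_v$
only. We put $\alpha_v=\partial_v\otimes\alpha^v$. The first homotopy in
\eqref{eq:two} then makes the right-hand square commute.

The composite along the top row of \eqref{eq:squares} is the identity at $o$, so
it is an equivalence. By commutativity, the composite along the bottom row is the
identity at $o$. It is therefore an equivalence at $v$ as well. Applying
$-\otimes_PY$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
We use the notation of \S\ref{sec:elliptic} and verify the hypotheses of
Proposition \ref{prop:criterion}. Let $\kappa=|k|$, which is also the
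transcendence degree of $k$. Write a transcendence basis as a disjoint union of
sets $I_0,I_1,\dots$, each of cardinality $\kappa$. Let $k_i$ be the algebraic
closure of $\QQ(I_0\cup\dots\cup I_i)$. Then $k=\bigcup k_i$. Put
\[
\cC(i)=\cC_{k_i}\cap\cC^{[-i,i]} .
\]
Every compact object lies in some $\cC(i)$, by (M3) and Lemma
\ref{lem:weights}(2). So (E) follows from Lemma \ref{lem:E} and Proposition
\ref{prop:starA}, with $|V|=1$ and variables taken from $I_{i+1}$.

Call $X:S\to\cC$ admissible if $S$ has at most $\kappa$ simplices and the values
of $X$ lie in one $\cC(i)$. Condition (2) of Proposition \ref{prop:criterion} is
clear. For (1), take $M$ as in (M4) and let $M_i$ be spanned by the objects lying
in $\cC(i)$.

For (3), let $X$ have values in $\cC(i)$ and let $s,n\ge1$. Write the poset
\eqref{eq:Q} as $Q=P_1\times\dots\times P_r$. Each star $P_j$ has at most
$\kappa$ elements. The diagram $\bar X$ has values in $\cC_{k_i}$, and by Lemma
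\ref{lem:weights}(3) these lie in $\cC^{[-a_1,a_1]}$ with $a_1=i+s$.

We choose the families $w^1,\dots,w^r$ successively. Suppose that $a_j$ is given.
Using variables from $I_{i+j}$, Proposition \ref{prop:starA} provides a family
$w^j$ such that
\[
T_{w^j}:\Fun(P_j,\cC_{k_{i+j-1}})\to\cC_{k_{i+j}}
\]
is $(n+r)$-split on the diagrams with values in $\cC^{[-a_j,a_j]}$. By
\eqref{eq:coend} it sends these diagrams into $\cC^{[-a_{j+1},a_{j+1}]}$ for some
$a_{j+1}$.

By Lemma \ref{lem:ends}(2), the resulting totalization $T$ is $n$-split on the
$Q$-diagrams with values in $\cC_{k_i}\cap\cC^{[-a_1,a_1]}$. These include the
values of $\bar X^\sharp$. The extension $X_T$ in \eqref{eq:extension} is
admissible, since it is bounded, has values in $\cC_{k_{i+r}}$, and has at most
$\kappa$ simplices. Since $\cC_{k_i}\to\cC$ is fully faithful, Proposition
\ref{prop:main} applies to every cocycle on $S_T$. Hence
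$\HH^s(S_T,B^n_{X_T})\to\HH^s(S,B^n_X)$ is zero. This proves (3), and the first
part of the theorem.

Now let $k$ be countable. We apply Proposition \ref{prop:criterion} with
$\cA=\cC^c$, calling a diagram in $\cC^c$ admissible if it has finitely many
non-degenerate simplices. Condition (1) holds because $M$ is countable, and (2)
is clear. If $S$ is finite then so are $K$, $Q$ and $W$. The construction above
then uses only finite colimits and tensor products with compact objects. So $X_T$
is again a finite diagram in $\cC^c$, and (3) holds. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}
In case (2) we put $k_0=\QQ$. In both cases $|k|=\kappa$, and $k$ has a
transcendence basis $(t_i)_{i\in I}$ over $k_0$ with $|I|=\kappa$. In case (1) we
choose it so that it generates $k$. For $J\subset I$ let $k_J$ be the algebraic
closure of $k_0(t_i\mid i\in J)$ inside $k$. In case (1) this is just
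$k_0(t_i\mid i\in J)$. By Lemma \ref{lem:nilpotent} we can fix $d$ with
$(\epsilon\sigma)^{\otimes d}=0$ over $k_0$.

Let $Q=V_1^\triangleleft\times\dots\times V_r^\triangleleft$. An injection
\[
(V_1\sqcup\dots\sqcup V_r)\times\{1,\dots,d\}\to I
\]
with image $I'$ determines families $w^j$ as in Proposition \ref{prop:starB}. We
call the resulting functor $T:\Fun(Q,\cC)\to\cC$ a totalization \emph{with
variables $I'$}.

\begin{lemma}\label{lem:disjoint}
If $J\cap I'=\emptyset$, then $Te:\Fun(Q,\cC_{k_J})\to\cC$ is split.
\end{lemma}
\begin{proof}
Let $F_0=k_J$, and let $F_j$ be obtained from $F_{j-1}$ by adjoining the
variables of $w^j$. Then $Te$ is the composite of the functors
\[
\Fun(V_j^\triangleleft\times\dots\times V_r^\triangleleft,\cC_{F_{j-1}})\to
\Fun(V_{j+1}^\triangleleft\times\dots\times V_r^\triangleleft,\cC_{F_j})
\]
with the base change $\cC_{F_r}\to\cC_k$. The former are split by Proposition
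\ref{prop:starB} and Lemma \ref{lem:ends}(2). The latter is split by Lemma
\ref{lem:transcendental}(2), since in case (1) the extension $k/F_r$ is purely
transcendental.
\end{proof}

Again we verify the hypotheses of Proposition \ref{prop:criterion}. By (M3), an
endomorphism of a compact object is defined over some $k_J$ with $J$ finite. So
(E) follows from Lemmas \ref{lem:E} and \ref{lem:disjoint}.

For an infinite cardinal $\lambda$, call $X:S\to\cC$ \emph{$\lambda$-admissible}
if $S$ has at most $\lambda$ simplices and the values of $X$ are
$\lambda^+$-compact. Call it admissible if it is $\lambda$-admissible for some
$\lambda<\kappa$. Condition (2) is clear. Condition (1) follows from (M4): as
$\kappa$ is uncountable of countable cofinality, $M$ is the union of a sequence
of simplicial subsets of cardinality $<\kappa$.

It remains to prove (3). We first record a descent property. By (M3), $\cC$ is
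the colimit, as a presentable $\infty$-category, of the $\cC_{k_J}$ with
$|J|\le\lambda$. This system is $\lambda^+$-filtered and its transition functors
preserve compact objects. Hence the $\infty$-category of $\lambda^+$-compact
objects of $\cC$ is the colimit of those of the $\cC_{k_J}$
\cite[\S5.5.7]{HTT}. Therefore:
\begin{itemize}
\item[(D)] A $\lambda$-admissible diagram, together with any $\lambda$ morphisms
between shifts of its values, is defined over some $k_J$ with $|J|\le\lambda$.
\end{itemize}

Let $X:S\to\cC$ be $\lambda$-admissible, with $\lambda<\kappa$, and let
$s,n\ge1$. The poset $Q$ in \eqref{eq:Q} has at most $\lambda$ elements. As
$\kappa$ is a limit cardinal, we have $\lambda^+<\kappa$. So we can choose
totalizations $T_\beta$ on $Q$, for $\beta<\lambda^+$, whose sets of variables
$I_\beta$ are pairwise disjoint. Let $X':S'\to\cC$ be obtained by gluing all the
extensions $X_{T_\beta}$ along $S$.

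Then $S'$ has at most $\lambda^+$ simplices. The values of $X'$ are
$\lambda^+$-compact, since they arise from those of $X$ by colimits of size
$\le\lambda$ and by tensor products with invertible objects. So $X'$ is
$\lambda^+$-admissible.

Let $c\in C^s(S',B^n_{X'})$ be a cocycle. By (D) there is a set $J$ with
$|J|\le\lambda$ such that $X$ and the values of $c$ on $S$ are defined over
$k_J$. At most $\lambda$ of the sets $I_\beta$ meet $J$, so we can choose $\beta$
with $I_\beta\cap J=\emptyset$. By Lemma \ref{lem:disjoint}, Proposition
\ref{prop:main} applies with $F=k_J$ to the restriction of $c$ to $S_{T_\beta}$.
Thus $c|_S$ is a coboundary. This proves (3), and the theorem. \qed

\begin{remark}\label{rem:cardinal}
The variables used to kill a cocycle must be independent of its values. In
Theorem \ref{thm:A} this is automatic, by Suslin rigidity. With integral or
rational coefficients, the values of a cocycle on a diagram of size $|k|$ may
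involve the whole of $k$. So we have to exhaust the compact objects by countably
many diagrams of smaller size, and this is what the hypothesis on $\kappa$
provides. The continuum has uncountable cofinality, so the argument does not
apply to $\DM(\CC,\QQ)$.
\end{remark}

\end{document}
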